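# No dichotomy for the connectivity of constraint satisfaction problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Boolean constraint language, deciding whether two solutions are joined by single-variable changes is either in P or PSPACE-complete. Whether this extends to larger domains has been open, and the same dichotomy has been conjectured for recolouring homomorphisms to a fixed graph $H$. We prove that $H$-recolouring is universal: every reachability problem in succinctly described undirected graphs is polynomial-time equivalent to $H$-recolouring for some $H$. Consequently the conjecture is false unless P = PSPACE. Every problem in NP and every level of the polynomial hierarchy is realised, and it is undecidable whether the solution graphs of a given $H$ have polynomial diameter. We also construct a language on three elements whose $st$-connectivity problem is coNP-complete, and languages whose connectivity problems are $\Pi_k^p$-complete for each $k\ge2$.

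## 1. Introduction

Let $\Gamma$ be a finite set of relations on a finite domain. An *instance* is a conjunction of constraints from $\Gamma$, applied to variables. A *move* changes one variable of a solution and produces another solution. The solutions and moves form the *solution graph*.

The problem $\mathrm{stConn}(\Gamma)$ asks whether two given solutions are connected. The problem $\mathrm{Conn}(\Gamma)$ asks whether the whole solution graph is connected. When $\Gamma$ is the edge relation of a graph $H$, the first problem is called *$H$-recolouring*, written $\mathrm{Recol}(H)$.

### Previous results

The Boolean case is due to Gopalan, Kolaitis, Maneva and Papadimitriou [6], as corrected and completed by Schwerdtfeger [13]. Either $\mathrm{stConn}(\Gamma)$ is in P and all components have linear diameter, or it is PSPACE-complete and the diameter can be exponential. With constants allowed, $\mathrm{Conn}(\Gamma)$ is in P, coNP-complete or PSPACE-complete. Both works raise the question of larger domains. For satisfiability, the extension to all finite domains was conjectured by Feder and Vardi [5] and proved by Bulatov [3] and Zhuk [17].

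For connectivity over larger domains, only special cases are known.

- $\mathrm{Recol}(K_n)$ is in P for $n\le3$ [4] and PSPACE-complete for $n\ge4$ [1]. This dichotomy extends to circular cliques [2].
- $\mathrm{Recol}(H)$ is in P if $H$ has no 4-cycle and is loopless [16] or reflexive [11].
- It is PSPACE-complete for $K_{2,3}$-free quadrangulations of the sphere other than the 4-cycle [10].
- Kimura [8] obtains tractable languages on arbitrary finite domains from partial polymorphisms.

Mühlenthaler, Siggers and Suzan state the expected general answer.

> **Dichotomy conjecture** [11, Conjecture 2]. For every graph $H$, $\mathrm{Recol}(H)$ is in P or PSPACE-complete.

They also ask whether every $\mathrm{stConn}(\Gamma)$ is equivalent to the problem for a digraph or a reflexive graph.

### New results

Reductions are polynomial-time many-one unless stated otherwise.

A *graph family* $\mathcal G$ assigns to each $x\in\{0,1\}^*$ an undirected graph $G_x$ on $\{0,1\}^{|x|}$, with adjacency decidable in polynomial time. The problem $\mathrm{Reach}(\mathcal G)$ asks, given $x,y,z$, whether $y$ and $z$ are connected in $G_x$. After padding, this covers every reconfiguration problem with polynomial-size states and reversible, efficiently recognisable steps.

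For a language $L$, let $L^\wedge$ be the set of finite lists of members of $L$. It is polynomial-time Turing equivalent to $L$. Let $\operatorname{diam}_{\mathcal G}(n)$ be the largest diameter of a component of a graph $G_x$ with $|x|\le n$. Define $\operatorname{diam}_H(n)$ in the same way for solution graphs of instances with at most $n$ vertices.

**Theorem 1 (universality).** From a graph family $\mathcal G$, given by a clocked adjacency algorithm, one can construct a bipartite graph $H$ such that $\mathrm{Recol}(H)$ is equivalent to $\mathrm{Reach}(\mathcal G)^\wedge$. Moreover, for some polynomial $q$,
$$\operatorname{diam}_{\mathcal G}(n)\le \operatorname{diam}_H(q(n)),\qquad \operatorname{diam}_H(n)\le q(n)\bigl(1+\operatorname{diam}_{\mathcal G}(4n)\bigr).$$
The same holds with a reflexive graph in place of a bipartite graph.

The operation $\wedge$ is unavoidable, since instances can be combined by disjoint union.

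**Corollary 2.** The following hold both for bipartite and for reflexive graphs $H$.

1. The dichotomy conjecture is true if and only if P = PSPACE.
2. Every language in NP is polynomial-time Turing equivalent to some $\mathrm{Recol}(H)$.
3. For every $k\ge1$, some $\mathrm{Recol}(H)$ is $\Sigma_k^p$-complete and some $\mathrm{Recol}(H)$ is $\Pi_k^p$-complete.
4. Every $\mathrm{stConn}(\Gamma)$ is equivalent to some $\mathrm{Recol}(H)$.
5. Some $H$ has $\operatorname{diam}_H(n)=n^{\Theta(\log n)}$. Some $H$ has $\mathrm{Recol}(H)\in\mathrm P$ and $\operatorname{diam}_H(n)=2^{n^{\Omega(1)}}$.
6. It is undecidable whether $\operatorname{diam}_H$ is polynomially bounded. Unless P = PSPACE, it is undecidable whether $\mathrm{Recol}(H)\in\mathrm P$.

These graphs are large. A separate construction shows that, if $\mathrm P\ne\mathrm{NP}\ne\mathrm{PSPACE}$, the Boolean dichotomy already fails at the next domain size.

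**Theorem 3.** There is a finite language $\Gamma$ on $\{0,1,2\}$ such that $\mathrm{stConn}(\Gamma)$ is coNP-complete.

The Boolean trichotomy for Conn also fails to extend, unless the polynomial hierarchy collapses.

**Theorem 4.** For every $k\ge2$ there is a finite language $\Gamma$ such that $\mathrm{Conn}(\Gamma)$ is $\Pi_k^p$-complete.

### Method

Wrochna [15] showed how to simulate a machine by recolouring a directed path. That gives lower bounds. The difficulty in Theorem 1 is the matching upper bound, because an instance can wire the relation together in any way.

We use two devices. *Erased values* let the dangling parts of an instance switch themselves off. *Local clocks* make all remaining variables execute the same instructions, in the spirit of asynchronous simulations of cellular automata [12]. The clocks take values in a graph without 4-cycles, so Wrochna's homotopy invariants [16] apply. We show that each connected piece of an instance is either easy or behaves exactly like a single tape.

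## 2. A machine with controlled configurations

A *machine* is a nondeterministic one-tape Turing machine working on a finite tape of any length $\ell$. Its instructions have the form $(q,a)\to(q',b,d)$ with $d\in\{-1,0,1\}$. A step that would leave the tape is unavailable. Every choice of state, head position and tape contents is a configuration. Connectivity and distance refer to the undirected graph whose edges are the steps.

**Lemma 5.** From $\mathcal G$ one can construct a machine $M$, with at least one instruction for every state and letter, such that the following hold.

(a) Connectivity of two configurations reduces to $\mathrm{Reach}(\mathcal G)$. Connected configurations are at distance $O(\ell^2)(1+\operatorname{diam}_{\mathcal G}(\ell))$.

(b) Every letter has a *static part*, which $M$ never changes. In polynomial time one can compute from $x$ a word $\theta_x$ of static parts, of length $1 \bmod 4$, and from $x,y$ a configuration $c_{x,y}$ with static part $\theta_x$. The map $y\mapsto c_{x,y}$ does not decrease distances. It induces a bijection from the components of $G_x$ to the components of configurations with static part $\theta_x$.

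*Proof.* There are two markers $\vdash,\dashv$, which are their own static parts. The other letters are *inner*. An inner letter has a static track over $\{0,1,\square\}$, two bit tracks, and work tracks. A word of inner letters specifies $x$, the longest binary prefix of its static track, and $y,z$, the first $|x|$ entries of its bit tracks.

Fix a one-tape polynomial-time adjacency tester $Z$ that is oblivious, meaning that its head movements and running time depend only on $|x|$.

Each state of $M$ is *rightward* or *leftward*, with these conventions.

- On an inner letter, $M$ moves in the direction of its state and keeps that direction.
- On $\dashv$, it moves left into a leftward state.
- On $\vdash$, a rightward state changes to a special leftward state *home*, without moving. A leftward state moves right into a rightward state, beginning a new *pass*.

A *hub* is a configuration in state home scanning $\vdash$. The machine is deterministic except at hubs, where it starts program $i\in\{0,1\}$:

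1. Make a pass that changes nothing, going right in a single state $\mathrm{scan}_i$.
2. In program 1 only, initialise the work tracks. Then repeat a pass that marks one unmarked cell and simulates one step of $Z$ on $x,y,z$. Stop when $Z$ halts, when $Z$ runs out of space, or when no unmarked cell is found. If $Z$ has accepted, copy $z$ over $y$.
3. Clear all non-static data except $y$, and return in state home.

Every repetition of the loop marks a new cell. Hence a run from *any* configuration reaches a hub, or gets stuck at an end of the tape, within $O(\ell^2)$ steps.

Call a hub *proper* if the next marker to its right exists and is $\dashv$. Its *label* is the word $y$ between these two markers. Its *frame* is the whole configuration apart from the non-static data between them. Whether the simulation of $Z$ finishes depends only on the frame. If it finishes, call the frame *long*.

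From a proper hub, program 0 leads to the cleared hub with the same frame and label. Program 1 does the same, except that the label becomes $z$ if the frame is long and $yz$ is an edge of $G_x$.

From an improper hub, both programs scan to the right. Either they reach the same next hub, or they get stuck at the right end in configurations differing at most in the index of $\mathrm{scan}_i$.

Define the *root* of a configuration $c$ as follows. Run $M$, choosing program 0 at improper hubs, until it is at a proper hub (possibly $c$ itself) or stuck. If it is stuck in state $\mathrm{scan}_1$ on an inner letter and the last marker of the tape is $\vdash$, replace the state by $\mathrm{scan}_0$.

The root is computable in polynomial time and is within distance $O(\ell^2)$ of $c$. Only a step leaving a proper hub can change the root. Such a step keeps the frame, and either keeps the label or, for a long frame, changes it along an edge of $G_x$.

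Conversely, all proper hubs with the same frame and label are connected, and every edge of $G_x$ is realised in every long frame. So two distinct roots are connected exactly when they are proper hubs with the same frame whose labels are equal or, for a long frame, connected in $G_x$. This proves (a).

For (b), take $\theta_x={\vdash}\,x\,\square^j\,{\dashv}$, with $j$ chosen so that the frame is long and the length is $1\bmod4$. Let $c_{x,y}$ be the cleared hub with label $y$. No run on this tape gets stuck, so every root is a proper hub with this frame. ∎

## 3. The relation

### The clock graph

We turn $M$ into a graph $K$. Each vertex $k$ has a letter $\lambda(k)$. Each oriented edge has a *displacement* in $\{-1,0,1\}$, which changes sign on reversal.

Start with the vertices $(q,a)$, where $\lambda(q,a)=a$. For each instruction $(q,a)\to(q',b,d)$ and each letter $c$, with $c=b$ if $d=0$, add a new path $k^0k^1\cdots k^6$ from $(q,a)$ to $(q',c)$.

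If $d=-1$, give $k^3k^4$ displacement $-1$. If $d=1$, give $k^4k^5$ displacement $1$. All other edges of the path have displacement 0. The letters are $a$ on $k^0,k^1$, then $b$, and then $c$ after the edge of nonzero displacement.

An edge is *idle* if it has displacement 0 and its ends have equal letters. The construction gives:

- $K$ has no 4-cycle.
- $K$ is bipartite, with *classes* 0 and 1, and displacement $+1$ always leads from class 0 to class 1.
- The non-idle edges are pairwise disjoint, and every vertex lies on an idle edge.

A *$K$-configuration* is a triple $(k,h,\tau)$, where $\tau$ is a tape and $\tau(h)=\lambda(k)$. A step along an edge $kk'$ of displacement 0 overwrites the scanned letter by $\lambda(k')$. A step along any other edge moves the head by the displacement, provided the new cell exists and holds $\lambda(k')$.

The graph of $K$-configurations arises from that of $M$ by replacing steps with paths of length 6 and attaching pendant paths of bounded length. So Lemma 5 also holds for $K$-configurations.

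### Views

A variable will hold four consecutive tape letters, as seen at its own local time.

A *cell at $k$* is a pair $(o,a)$ of an offset $o\in\mathbb Z\cup\{\pm\infty\}$ and a letter, such that $a=\lambda(k)$ if $o=0$. An edge $kk'$ of displacement $d$ *carries* $(o,a)$ to $(o-d,a)$, except that the result is $(0,\lambda(k'))$ when $d=o=0$. This is defined only if the result is a cell at $k'$. It is a partial bijection, whose inverse is carrying along $k'k$.

A *view* is a triple $(k,p,w_0w_1w_2w_3)$ such that each $(p+j,w_j)$ is a cell at $k$. We call $k$ its *clock* and $p$ its *position*. Walks in $K$ carry views cell by cell.

Put $[p]=p$ for $|p|\le4$, $[p]=+\infty$ for $p>4$, and $[p]=-\infty$ for $p<-4$. We call $[p]$ the *flag*. To *truncate* a view is to replace $p$ by $[p]$. If $|p|>4$, no cell of the view has offset $-1$, $0$ or $1$. Therefore:

**(T)** Truncation affects neither whether an edge can carry a cell of the view nor the resulting letter.

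Let $D_0$ be the finite set of truncated views. A pair $((k,f,w),(k',f',w'))$ belongs to $E_0\subseteq D_0^2$ if $kk'$ is an edge, of displacement $d$ say, and:

**(E1)** $f=[p]$ and $f'=[p+2-d]$ for some integer $p$.

**(E2)** $kk'$ carries the last two cells of the first view to cells with letters $w'_0,w'_1$.

Given (E1), condition (E2) is equivalent to its mirror image: $k'k$ carries the first two cells of the second view to cells with letters $w_2,w_3$. To see this, use (T) to replace the flags by $p$ and $p+2-d$.

The domain is $D=D_0\cup\{\triangleleft,\triangleright\}$. Elements of $D_0$ are *live*, and the other two are *erased*. Order the three *types* by $\triangleleft<\text{live}<\triangleright$. Define two relations on $D$.

- $E$ consists of $E_0$ and all pairs $(a,b)$, not both live, with $\operatorname{type}(a)\le\operatorname{type}(b)$.
- $\mathrm{Sync}$ consists of all live pairs with adjacent clocks and all pairs that are not both live.

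The relation Sync is needed only for Theorem 4.

## 4. Arbitrary instances

**Proposition 6.** Let $s,t$ be solutions of an instance of $\{E,\mathrm{Sync}\}$ with $N$ variables. In polynomial time one can either determine that they are disconnected, or compute a list of pairs of $K$-configurations, on tapes of length at most $4N$, such that $s,t$ are connected if and only if every pair is. If every pair is at distance at most $\Delta$, then $s,t$ are at distance at most $N^{O(1)}(1+\Delta)$.

The proof occupies this section. We call an $E$-constraint an *arc*.

### 4.1 Erasing dangling variables

The *core* of a solution is the largest set of live variables in which every variable has both an in-neighbour and an out-neighbour along arcs.

**Lemma 7.** Solutions $s,t$ are connected if and only if all of the following hold.

1. They have the same core $C$.
2. They have the same types on every directed cycle of length at least two.
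3. Their restrictions are connected in the instance induced on $C$.

In that case $O(N)$ moves outside $C$ suffice.

*Proof.* Since $K$ has no loops, a core variable has live in- and out-neighbours different from itself. It therefore cannot be erased. So a move cannot shrink the core and, by reversibility, cannot enlarge it. Types are constant along a directed cycle, so a single move cannot change them on a cycle of length at least two. This proves necessity.

For sufficiency, suppose some live variable lies outside the core. Then some live variable has no live out-neighbour or no live in-neighbour. It can be changed to $\triangleright$ or $\triangleleft$, respectively. Repeat this in both $s$ and $t$ until only $C$ is live.

The erased variables now place no restriction on moves in $C$, so we make the two solutions agree on $C$. Finally, take each solution to the pointwise maximum of the two by changing $\triangleleft$ to $\triangleright$. By condition 2, the variables to be changed lie on no directed cycle other than a loop. They can be changed in reverse topological order. ∎

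We may now treat each connected component of the core separately. For the rest of the section, **all variables are live, each variable $v$ has a fixed in-neighbour $v^-$ and a fixed out-neighbour $v^+$, and the undirected graph $G$ of all constraints is connected.**

The clocks of a solution form a homomorphism $G\to K$. The class of a variable's clock never changes, so we call it the class of the variable.

### 4.2 A variable is driven by its own clock

Fix a solution with flags $f$. The *gap* of an arc $(u,v)$ is $g(u,v)=2-d\in\{1,2,3\}$, where $d$ is the displacement from the clock of $u$ to that of $v$. Define
$$\operatorname{pos}(v)=\begin{cases}f(v)&\text{if } f(v)\text{ is finite},\\ \operatorname{pos}(v^-)+g(v^-,v)&\text{if } f(v)=+\infty,\\ \operatorname{pos}(v^+)-g(v,v^+)&\text{if } f(v)=-\infty.\end{cases}$$
If the recursion never reaches a finite flag, put $\operatorname{pos}(v)=f(v)$.

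By (E1), no arc joins opposite infinite flags, and $[\operatorname{pos}(v)]=f(v)$. Since gaps are positive, $\operatorname{pos}$ is the only solution of the recursion with these flags. Every finite position has absolute value at most $4N$. Condition (E1) also gives
$$\begin{aligned}\operatorname{pos}(v)&=\operatorname{pos}(v^-)+g(v^-,v)&&\text{if }f(v^-)\ne-\infty,\\ \operatorname{pos}(v)&=\operatorname{pos}(v^+)-g(v,v^+)&&\text{if }f(v^+)\ne+\infty.\end{aligned}\tag{1}$$
At least one line applies, because $f(v^-)=-\infty$ forces $f(v)\le-2$, while $f(v^+)=+\infty$ forces $f(v)\ge2$.

The *true view* of $v$ is its value with the flag replaced by $\operatorname{pos}(v)$.

**Lemma 8.** A move of $v$ changes its clock from some $k$ to some $k''\ne k$. All neighbours of $v$ then have the same clock $k'$, called the *pivot*. The true view of $v$ is carried along $kk'k''$, and all other true views are unchanged.

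Conversely, suppose that all neighbours of $v$ have clock $k'$, that its true view can be carried along $kk'k''$, and that the resulting flag satisfies (E1) on all arcs at $v$. Then truncating the result gives a legal value for $v$.

*Proof.* Let $k,k''$ be the old and new clocks. The displacement $\delta$ of the walk from $k$ to $k''$ through a neighbour's clock does not depend on the neighbour. Indeed, either $k=k''$, or $k$ and $k''$ have only one common neighbour in $K$.

Subtract $\delta$ from $\operatorname{pos}(v)$ and leave the other positions alone. The move decreases gaps into $v$ by $\delta$ and increases gaps out of $v$ by $\delta$. So every equation $\operatorname{pos}(b)=\operatorname{pos}(a)+g(a,b)$ that held before still holds.

The conditions in (1) for $v$ involve only unchanged flags, and at least one of them applies. With (E1), this shows that the modified position of $v$ truncates to its new flag. The modified positions therefore satisfy the recursion for the new solution, so they are its positions.

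Each cell of $v$ is compared, by (E2) or its mirror image, with a letter of $v^+$ or $v^-$. By (T), the old and new versions of this cell are carried to the same cell at that neighbour's clock. Carrying is injective. So if $k=k''$, nothing has changed and there was no move. Otherwise the true view has been carried along $kk'k''$.

In the converse situation, the old and new cells are again carried to the same cells at $k'$. Hence (E2) is preserved. So is Sync. ∎

### 4.3 Reduced sequences

Write $W\simeq W'$ if two walks become equal after cancelling backtracks. A walk without backtracks is *reduced*.

Consider a sequence of moves with initial and final clock maps $\alpha,\beta$. The *trace* $S(v)$ is the concatenation of the walks $kk'k''$ over the moves of $v$. As in [16], every walk $X$ from $u$ to $v$ in $G$ satisfies
$$S(v)\simeq\alpha(X)^{-1}S(u)\,\beta(X).\tag{2}$$
This is immediate for one edge and one move, and follows in general by induction.

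Call the sequence *reduced* if every trace is reduced. Equivalently, no two consecutive moves of the same variable have the same pivot.

Consecutive moves of distinct nonadjacent variables commute. So we may reorder a sequence in any way that preserves the relative order of moves of equal or adjacent variables.

Fix a spanning tree of $G$ with root $v_0$, and let $X_v$ be its path from $v_0$ to $v$.

**Lemma 9.**

(a) Every shortest sequence between two solutions is reduced.

(b) In a reduced sequence, the moves of any two adjacent variables alternate.

(c) Given $s$, $\beta$ and a walk $Q$, one can compute a sequence starting at $s$, in time polynomial in $N+|Q|$, with the following property. If some reduced sequence from $s$ has final clocks $\beta$ and $S(v_0)=Q$, then the computed sequence ends at the same solution.

*Proof.* (a) Suppose not. Choose two consecutive moves of a variable $v$ with the same pivot, as close in time as possible among all variables. Each neighbour of $v$ has the same clock at these two times. If it moved in between, it would move at least twice with the clock of $v$ as pivot, giving a closer pair. So no neighbour moves in between. The first move of $v$ can then be omitted, a contradiction.

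(b) Between consecutive moves of $v$ the pivot changes, so every neighbour of $v$ moves.

(c) Compute the reduced traces of all variables from (2). As long as possible, make any legal move that takes a variable along the next two edges of its prescribed trace.

Suppose a reduced sequence $\sigma$ has these traces and our first move is made by $v$. The neighbours of $v$ are at its first pivot both initially and at its first move in $\sigma$. A neighbour moving in between would move twice with the same pivot, so none does. Thus the first move of $v$ can be brought to the front of $\sigma$. By Lemma 8 it equals our move. Continue by induction. The procedure cannot stop early, since the next move of $\sigma$ is always available. ∎

### 4.4 Bringing the clocks together

A solution is *resting* if all its clocks lie on one idle edge of $K$.

**Lemma 10.** Given solutions $s,t$, one can in polynomial time do one of the following: find a sequence from $s$ to $t$, determine that none exists, or find sequences from both $s$ and $t$ to resting solutions.

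*Proof.* Let $\alpha,\beta$ be the clock maps of $s,t$. Let $\sigma$ be a shortest sequence from $s$ to $t$, if there is one, and put $Q=S(v_0)$. Each edge $uv$ of $G$ gives a closed walk $X_u\,uv\,X_v^{-1}$ of length less than $2N$.

**Case 1: for one of these closed walks $C$, the walk $\alpha(C)$ does not reduce to the empty walk.**

For each $v$, put $C_v=X_v^{-1}CX_v$. By (2),
$$\alpha(C_v)S(v)\simeq S(v)\beta(C_v).$$
Write the reduced forms of $\alpha(C_v)$ and $\beta(C_v)$ as $UAU^{-1}$ and $U'BU'^{-1}$, with $A,B$ cyclically reduced. Then $|U|,|U'|<2N$. The length $\pi=|A|=|B|$ is even, positive, less than $2N$, and independent of $v$.

The reduced form $Y$ of $U^{-1}S(v)U'$ satisfies $AY\simeq YB$. One of $AY$ and $A^{-1}Y$ is reduced. Comparing lengths gives $AY=YB$ or $A^{-1}Y=YB^{-1}$ as words. So $Y$ is a prefix of $A^\infty$ or of $(A^{-1})^\infty$.

Since $S(v)\simeq UYU'^{-1}$, this has two consequences. First, each trace has period $\pi$ after its first and last $2N$ edges are removed. Second, the candidates for $Q$ up to any polynomial length can be listed in polynomial time.

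We claim that some trace has length less than $20N^2$. Suppose not. After its first $2N$ edges, the trace of each variable $v$ then continues with $W^{8N+1}$, for a closed walk $W$ of length $\pi$ depending on $v$. Let $z_j$ be the true view of $v$ after $N+j\pi/2$ of its moves.

If its position is infinite, $W$ does not change the view. If its position is finite, it stays in $[-4N,4N]$, so $W$ has total displacement 0. Each of the four letters is then either untouched by $W$ or overwritten by a letter depending only on $W$ and the position. In both cases $z_1=z_2$.

By Lemma 9(b), we can reorder $\sigma$ into rounds, where round $j$ contains the $j$-th move of every variable. The solutions after rounds $N+\pi/2$ and $N+\pi$ coincide. This contradicts minimality and proves the claim.

By (2), $|Q|<20N^2+2N$. We try all candidates using Lemma 9(c). If none leads to $t$, there is no sequence.

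**Case 2: all these walks reduce to the empty walk.**

Then $\alpha$ lifts to a homomorphism from $G$ to the universal covering tree $T$ of $K$. The sequence $\sigma$ lifts as well, and each lifted trace is a geodesic. Let $T_s,T_t$ be the initial and final images of $G$. They are subtrees with at most $N$ vertices.

If their distance is at most 1, then $Q\simeq\alpha(X_u)\,\varepsilon\,\beta(X_{u'})^{-1}$ for some variables $u,u'$ and a walk $\varepsilon$ of length at most 1. We try these at most $N^2$ candidates using Lemma 9(c).

Otherwise, one of the first two edges on the path from $T_s$ to $T_t$ is idle. Call it $e$. For any edge $uv$ of $G$, its successive images form a connected subgraph of $T$ meeting both $T_s$ and $T_t$. So at some moment its image is $e$.

In particular, each variable visits the end of $e$ in its class, and does so at just one stage of its trace. Call its moves before that stage *early*. For adjacent $u,v$, there is a moment when exactly the early moves of both have been made. So all early moves can be put first. They form a reduced sequence from $s$ to a resting solution.

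There are $O(N)$ choices for $e$, and each determines the final clocks and the trace of $v_0$. Lemma 9(c) therefore finds a sequence from $s$ to a resting solution. By symmetry it also finds one from $t$. If neither the $N^2$ candidates nor this procedure succeeds, then $\sigma$ does not exist. ∎

### 4.5 A resting solution is a single tape

Let $s$ be resting on the idle edge $k_0k_1$. In this subsection, $\operatorname{pos}$ always refers to $s$.

Suppose first that all positions are infinite. Then walks change only clocks, and (E1) is always preserved. By Lemma 8, we can follow any walk in $K$ by moving the two classes alternately. So a resting solution $t$ is connected to $s$ exactly when it has the same classes, flags and letters, and its clocks lie in the same component of $K$. In that case $O(N)$ moves suffice.

Now suppose that some position is finite. Regard the letter $w_j$ of $v$ as lying at $\operatorname{pos}(v)+j$. For $\xi\in\frac12\mathbb Z$, put $h_v=\lfloor\xi\rfloor$ for $v$ in class 0 and $h_v=\lceil\xi\rceil$ for $v$ in class 1. Call $\xi$ *admissible* if:

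- the flags $[\operatorname{pos}(v)-h_v]$ satisfy (E1) on every arc $(u,v)$, with $d=h_v-h_u$; and
- when $\xi$ is an integer, all letters of $s$ lying at $\xi$ are equal.

The value 0 is admissible. Let $J$ be the set of integers $h$ such that every multiple of $\frac12$ from 0 to $h$ is admissible.

Some letter lies at each $h\in J$. Indeed, suppose some flag $[\operatorname{pos}(v)-h]$ is finite, as it is for $h=0$. Following arcs changes this flag by 2 at a time, so we reach a variable with flag $-1$ or $-2$. That variable has a letter at $h$, and its flag is still finite at $h\pm1$. The assertion follows by induction.

Thus $|J|\le4N$, and the letters define a tape $\tau$ on $J$. Put $c_s=(k_0,0,\tau)$.

Let $c=(k,h,\tau')$ be a $K$-configuration on $J$ and let $e$ be an idle edge at $k$. Define an assignment $\Phi(c,e)$ as follows. The clock of $v$ is the end of $e$ in its class, and its flag is $[\operatorname{pos}(v)-h]$. Its letters lying in $J$ are taken from $\tau'$, and its other letters from $s$.

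This assignment determines $e$, $h$ and $\tau'$. So it determines $c$ up to the idle step along $e$. In polynomial time we can test whether a given solution has this form and recover $c$.

**Lemma 11.** The resting solutions connected to $s$ are exactly the assignments $\Phi(c,e)$ with $c$ connected to $c_s$. If $c$ is at distance $\Delta$ from $c_s$, the distance from $s$ to $\Phi(c,e)$ lies between $\Delta-1$ and $N(\Delta+1)$.

*Proof.* Take a shortest sequence from $s$ to a resting solution and lift it to $T$. All edges of $G$ start on one edge of $T$, and all finish on one edge of $T$. By Lemma 9(b), each moves along a path without backtracking. They therefore all follow the same path.

We can consequently reorder the sequence into *phases*, in each of which every variable of one class moves once. Between phases, the clocks occupy the successive edges of a reduced walk $W$ in $K$. The first and last edges of $W$ are idle, and by Lemma 8 every true view is carried along $W$.

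At each vertex of $W$, call the displacement accumulated so far the head position. Let $\xi$ be the mean head position of the two ends of the current edge. Displacement $+1$ leads from class 0 to class 1, so the current position of $v$ is $\operatorname{pos}(v)-h_v$. Hence $\xi$ satisfies the first admissibility condition. Non-idle edges are never consecutive, so $\xi$ changes by at most $\frac12$ per phase and takes every head position as a value.

When the head first reaches $h$, the letters there are still those of $s$. All these cells can be carried to the current vertex of $W$, so their letters are equal. Thus the head stays in $J$, and $W$ describes a walk of $K$-configurations on $J$. The final solution is some $\Phi(c,e)$, and there are $|W|-1\ge\Delta-1$ phases.

Conversely, take a walk of length $\Delta$ from $c_s$ to $c$. Prefix the idle edge $k_1k_0$ and append $e$. Pass from each edge to the next by moving all variables of one class, doing nothing at a backtrack. The views can be carried because the walk is legal on the tape, and (E1) holds by admissibility. Every constraint joins opposite classes, so Lemma 8 lets us make these moves one at a time. There are at most $\Delta+1$ phases. ∎

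Lemmas 7, 10 and 11 prove Proposition 6. ∎

### 4.6 Every tape occurs

Let $\ell\equiv1\pmod4$, and put $r=(\ell+9)/2$, which is odd. The *standard instance* has variables $u_{-3},\dots,u_{r+3}$. Its arcs are all pairs $(u_i,u_{i+1})$, together with $(u_0,u_{-3})$ and $(u_{r+3},u_r)$.

Let $c=(k,h,\tau)$ be a $K$-configuration on $[1,\ell]$, and let $e$ be an idle edge at $k$. Extend $\tau$ by $\dashv$ on both sides. Define a resting solution $s_{c,e}$ by giving $u_i$:

- the end of $e$ in class $i\bmod2$ as its clock;
- the flag $[2i-4-h]$;
- the letters $\tau(2i-4),\dots,\tau(2i-1)$.

Choosing path neighbours as $u_i^\pm$ gives $\operatorname{pos}(u_i)=2i-4-h$. The path arcs never obstruct admissibility. Each of the other two arcs satisfies (E1) exactly when its ends have the same infinite flag. In tape coordinates, $u_0$ keeps the flag $-\infty$ exactly while $\lfloor\xi\rfloor\ge1$, and $u_r$ keeps $+\infty$ exactly while $\lceil\xi\rceil\le\ell$. So $J$ is precisely the given tape. Lemma 11 now gives
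$$s_{c,e}\text{ is connected to }s_{c',e'}\iff c\text{ is connected to }c'.\tag{3}$$

Call an instance of $\{E\}$ *graded* if its variables can be assigned *sorts* in $\mathbb Z_4$ so that every arc increases the sort by 1. The standard instance is graded by $i\bmod 4$.

## 5. Graphs, and the proof of universality

The next construction uses dominating colours, in the spirit of Feder and Vardi's reductions to retraction problems [5]. Frozen cycles, as in [4, 16], take the place of constants.

**Lemma 12.** There are a bipartite graph $H$ and a reflexive graph $H^\circ$ whose recolouring problems are equivalent to $\mathrm{stConn}(\{E\})$ on graded instances. Both reductions preserve distances up to an additive term linear in the instance size. The reduction to recolouring preserves them exactly.

*Proof.* The graph $H^\circ$ has a loop at every vertex. Its vertices and other edges are as follows.

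- *Anchors* $a_j$, for $j\in\mathbb Z_{36}$, form a cycle.
- Each *top* $t_j$, for $j\in\mathbb Z_{36}$, is adjacent to $a_j$, $a_{j+1}$ and every non-anchor.
- Each *working colour* $(b,i)\in D\times\mathbb Z_4$ is adjacent to $a_{9i+1}$, to $a_{9i+5}$ and to all of $D\times\{i\}$. It is adjacent to $(b',i+1)$ when $(b,b')\in E$.

Give $a_j$ the parity of $j$, give $t_j$ the parity of $j+1$, and give $(b,i)$ the parity of $i$. Let $H$ keep only the edges between opposite parities.

In both graphs, $a_j$ is the only common neighbour of $a_{j-1}$ and $a_{j+1}$. Also, $D\times\{i\}$ is the common neighbourhood of $a_{9i+1}$ and $a_{9i+5}$.

Given a graded instance, forget the directions of its arcs. Add a 36-cycle coloured by the anchors in order, and join each variable of sort $i$ to the vertices coloured $a_{9i+1}$ and $a_{9i+5}$. The cycle cannot move, and the remaining moves are exactly those of the graded instance.

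Conversely, take a graph with two colourings and discard its isolated vertices. In the bipartite case, the parity of each vertex's colour is invariant under moves.

For a colouring, let $F$ be the largest set of anchor-coloured vertices in which each vertex coloured $a_j$ has neighbours in the set coloured $a_{j-1}$ and $a_{j+1}$. No vertex of $F$ can move. By reversibility, $F$ and its colouring are invariant. We reject if the two colourings have different invariants.

While some anchor-coloured vertex lies outside $F$, some vertex coloured $a_j$ lacks a neighbour coloured $a_{j-1}$ or lacks one coloured $a_{j+1}$. That vertex can be recoloured by a top. So we may assume that only $F$ uses anchors.

Call a vertex *active of sort $i$* if it has neighbours in $F$ coloured $a_{9i+1}$ and $a_{9i+5}$. It is permanently confined to $D\times\{i\}$. For every other vertex outside $F$, some top is adjacent to all the colours of its neighbours in $F$, and in the bipartite case this top can be chosen with the required parity. Recolour the vertex by the first such top. This choice depends only on the invariants.

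The two colourings now differ only on active vertices, and the tops impose no restriction on these. An edge from sort $i$ to sort $i+1$ is an $E$-constraint. An edge within a sort, possible only for $H^\circ$, imposes nothing. No other edges between active vertices occur. What remains is an equivalent graded instance, reached in linearly many moves. ∎

All moves used for $H^\circ$ are between adjacent colours. The lemma therefore also holds under the convention of [10, 11] that looped vertices may only make such moves.

**Proof of Theorem 1.** Lemma 5(b), equivalence (3) and Lemma 12 reduce $\mathrm{Reach}(\mathcal G)$ to $\mathrm{Recol}(H)$. Disjoint unions handle lists. Lemma 12, Proposition 6 and Lemma 5(a) give the reverse reduction and the upper bound on the diameter. By Lemma 11, vertices at distance $\Delta\ge1$ in $G_x$ give colourings at distance at least $6\Delta-1$. This is the lower bound. All the constructions are effective, and the argument applies equally to $H^\circ$. ∎

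**Proof of Corollary 2.** We pad $x$ so that vertex names fit, and leave unused strings isolated. In each case we apply Theorem 1 to a suitable family.

*Item 4.* The solution graphs of $\Gamma$ form a graph family. Disjoint union reduces $\mathrm{stConn}(\Gamma)^\wedge$ to $\mathrm{stConn}(\Gamma)$.

*Item 1.* Every $\mathrm{Recol}(H)$ is in PSPACE, so the conjecture holds if P = PSPACE. Otherwise, take a family whose reachability problem $B$ is PSPACE-complete, for example from [1].

For any decidable $B\notin\mathrm P$, Ladner's construction [9] gives a set $\Lambda$ of lengths, decidable in polynomial time in unary, with the following property. The language $B'=\{w\in B:|w|\in\Lambda\}$ is not in P, and $B$ is not polynomial-time Turing reducible to $B'$. Encode triples as $xyz$, and delete all edges of $G_x$ when $3|x|\notin\Lambda$. The new reachability problem is Turing equivalent to $B'$.

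*Item 2.* Take vertices $(b,w)$, where $b$ is a bit and $w$ is a candidate witness. Make each side $b$ a clique, and join $(0,w)$ to $(1,w)$ when $w$ is a witness. Opposite sides are connected exactly when the input is in the language.

*Item 3.* Turn a formula with $k$ alternating quantifier blocks into a two-terminal network. A full assignment gives a path of length two if it satisfies the matrix, and no edges otherwise. Existential blocks give parallel compositions, and universal blocks give series compositions. The terminals are connected exactly when the formula is true.

In a parallel composition, connectivity of two arbitrary vertices is a fixed monotone combination of connectivity statements inside their own parts and the statement that *some* part connects its terminals. In a series composition, the last statement becomes that *every* intervening part does. By induction, reachability lies in the same class, $\Sigma_k^p$ or $\Pi_k^p$, as the formula. These classes are closed under $L\mapsto L^\wedge$.

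*Item 5.* Let $G_x$ be the lexicographic path on the first $\min(2^n,2^{\lfloor\log n\rfloor^2})$ strings of length $n=|x|$. For the second assertion, use the path on all $2^n$ strings.

*Item 6.* Given a Turing machine, keep the edges of $G_x$ only if the machine halts within $|x|$ steps. Apply this to the family of paths on all strings, and to a PSPACE-complete family. This reduces non-halting to the two properties. ∎

## 6. Connectivity of the whole solution graph

**Proof of Theorem 4.** We first construct a graph family whose connectivity problem is $\Pi_k^p$-hard and whose reachability problem lies in $\mathrm P^{\Sigma_{k-1}^p}$.

Consider a formula $\forall u\,\varphi(u)$, where $\varphi$ has $k-1$ alternating blocks beginning with $\exists$. For fixed $u$, evaluate the AND–OR tree of $\varphi(u)$ from left to right, leaving each node as soon as its value is known. The current leaf determines, in polynomial time, either the next leaf or the output. The output obtained by starting at an arbitrary leaf is the value of the tree with all earlier branches removed. One $\Sigma_{k-1}^p$ query determines it.

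Take a vertex for each pair consisting of $u$ and a leaf, and one further vertex $\top$. Join each leaf to its successor. A leaf that outputs true is joined to $\top$. A leaf that outputs false is joined to the first leaf for the same $u$, unless it is that leaf. Join unused strings to $\top$.

For each $u$ with $\varphi(u)$ false, the leaves leading to false form a separate component. All other vertices are connected to $\top$. So the family has both required properties.

Construct $E$ and Sync for this family. Let $\Gamma$ consist of these two relations and the following ones.

- For each word of four static parts, a unary relation saying that a value is erased or has those static parts.
- A 4-ary relation Left, saying that its arguments form a directed cycle in $E_0$, have flags $-\infty$, and the last has class 0.
- A 4-ary relation Right, saying that its arguments form a directed cycle in $E_0$ and have flags $+\infty$.

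*Upper bound.* Replace Left and Right by their four arcs, and delete the unary constraints. This does not change reachability between solutions of the original instance.

Indeed, outside the core, the sequence in Lemma 7 uses only erased values and values from the two given solutions. Inside the core, classes and static parts are invariant by Lemma 8. On a live directed cycle, (E1) forces all flags to have the same infinite value, which no single move can change.

So $\mathrm{stConn}(\Gamma)\in\mathrm P^{\Sigma_{k-1}^p}$ by Proposition 6 and Lemma 5(a). Quantifying over pairs of solutions gives $\mathrm{Conn}(\Gamma)\in\Pi_k^p$.

*Lower bound.* Given $x$, take the standard instance with $\ell=|\theta_x|$. Prescribe the static parts according to $\theta_x$, extended by $\dashv$. Add $\mathrm{Left}(u_{-3},\dots,u_0)$ and $\mathrm{Right}(u_r,\dots,u_{r+3})$. Add Sync between all variables of opposite parity. Every $s_{c,e}$ with static part $\theta_x$ is a solution. We show that every solution is connected to one of these.

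Types are monotone along the path and both ends are live, so all variables are live. The clock of $u_i$ has class $i\bmod2$. Since $K$ has no 4-cycle, the Sync constraints force all variables of one class to have the same clock.

The flags pass from $-\infty$ to $+\infty$. By (E1), they have the form $[2i-4-h_i]$, where $h_{i+1}-h_i$ is the displacement between consecutive clocks. Thus $h_i$ has a constant value $h$ on the class with constant clock. We have $h_0\ge1$, $h_r\le\ell$, and $h_i\le h_{i\pm1}$ for even $i$. For either class these inequalities give $1\le h\le\ell$.

That class therefore describes a $K$-configuration $c$ with static part $\theta_x$. The solution agrees on this class with $s_{c,e}$, for any idle edge $e$ at its clock. Every constraint is a conjunction of conditions that each involve at most one variable of the other class. Those variables can therefore be changed to their values in $s_{c,e}$ one at a time.

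By (3) and Lemma 5(b), the solution graph is connected exactly when $G_x$ is. The added constraints do not affect (3), because Lemma 11 allows Sync and the other added conditions are invariant. ∎

## 7. Three elements

This section is independent of the preceding construction. The domain is $\mathbb Z_3$.

### 7.1 Wheels and the upper bound

A *chain* is a sequence $(r_j)_{j\in\mathbb Z}$ in $\mathbb Z^m$ such that each step raises one coordinate by 1, and $r_{j+L}=r_j+3\omega$ for some $L$ and some strictly positive integer vector $\omega$. Its reduction modulo 3 is a *wheel* if the following holds.

**(W)** Whenever $i-j\not\equiv0,\pm1\pmod L$, there are two coordinates in which $r_i$ and $r_j$ differ modulo 3, with different ordered pairs of residues.

By (W), changing one variable of a wheel constraint can only take $r_j$ to $r_{j\pm1}$. This remains true when variables are repeated in the constraint.

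**Lemma 13.** If $\Gamma$ is a finite set of wheels, then $\mathrm{stConn}(\Gamma)\in\mathrm{coNP}$.

*Proof.* It suffices to treat a connected instance, with variable set $V$ and solutions $s,t$. For each constraint, translate its chain so that a point representing $s$ is at the origin. Let $X\subseteq\mathbb Z^V$ consist of the vectors whose restriction to each constraint lies on its translated chain.

By (W), sequences of moves from $s$ correspond, under $z\mapsto s+z \bmod 3$, to walks by unit steps in $X$ starting at 0. Call $z\in X$ a *lift* if $s+z\equiv t$. We must decide whether some lift is reachable.

The set $X$ is closed under coordinatewise median, because each chain is. We use this as in the Boolean majority argument of [6]. Let $(z^i)$ be a walk from 0 to $z$, and let $y\in X$ lie coordinatewise between 0 and $z$. After deleting repetitions, $\operatorname{med}(0,z^i,y)$ is a walk from 0 to $y$. Likewise, $\operatorname{med}(y,z^i,z)$ is a walk from $y$ to $z$ that stays between them. It follows that:

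> $z\in X$ is reachable if and only if every $y\in X\setminus\{z\}$ between 0 and $z$ has a unit step in $X$ towards $z$.

For $z$ written in binary, this is a coNP condition.

The lifts are described by a linear system over $\mathbb Z$: on each constraint, $z$ must equal a fixed vector plus an integer multiple of $3\omega$. Since the instance is connected, the set of lifts is empty, a single point, or $z_0+\mathbb Z\rho$ with $\rho$ strictly positive. Integer linear systems can be solved in polynomial time [7], so this description is computable.

In a point of $X$, two variables of one constraint never have opposite signs. So if a lift has $|z_v|\ge\rho_v$ for all $v$, its coordinates all have the same sign. One of $z\pm\rho$ is then a lift between 0 and $z$, and it is reachable if $z$ is.

It therefore suffices to test the at most $2|V|$ lifts with $|z_v|<\rho_v$ for some $v$. A disjunction of polynomially many coNP conditions is in coNP. ∎

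### 7.2 Gears

A *gear* is a strictly increasing partial map $\gamma:\mathbb Z\to\mathbb Z$ with nonempty domain such that $\gamma(y+p)=\gamma(y)+q$, where $p,q>0$ and either side is defined when the other is. We call $p$ its *period* and $q/p$ its *slope*.

Put $\hat\gamma(y)=\gamma(y')$, where $y'$ is the least point of the domain with $y'\ge y$. The *staircase* of $\gamma$ is the monotone lattice path
$$\{(u,v):\hat\gamma(u-1)\le v\le\hat\gamma(u)\}.$$
Its next step raises $u$ if $v=\hat\gamma(u)$, and raises $v$ otherwise.

**Lemma 14.** Every staircase is the projection of the chain of a wheel onto two coordinates.

*Proof.* The staircase repeats modulo 3 after $n=3(p+q)$ steps. Add $m\ge2n$ *private* coordinates, where $m\equiv1\pmod3$. For $j\in\mathbb Z$, private step $j$ raises private coordinate $j\bmod m$ from residue $j$ to residue $j+1$ modulo 3.

Into each run of $3m$ private steps insert $n$ staircase steps as follows. If staircase step $i$, for $0\le i<n$, raises a coordinate from residue $a\in\{0,1,2\}$, place it between private steps $6i+a+1$ and $6i+a+2$. Consecutive steps now start from different residues, and at least two private steps separate any two staircase steps.

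Take two distinct nonconsecutive positions on the resulting cycle. One of the two arcs between them has at most $3m/2$ private steps. If it has at least two, its first two private steps raise distinct coordinates from different residues, and each of these coordinates is raised once or twice on the arc. Otherwise the arc consists of one private step and one staircase step, which also start from different residues. In both cases (W) holds. ∎

Write $\bar y=y\bmod2\in\{0,1\}$. We use the identity, the halving map on even integers, the gears
$$A_c(y)=3y+2c\bar y\quad(c=-1,0,1),\qquad B(y)=\frac{3y+\bar y}{2},$$
$$C_e(y)=\frac{y-e}{5}\quad\text{for } y\equiv e \pmod 5\quad(e=0,\dots,4),$$
and the inverses of all of these. Let $\Gamma$ be the set of their wheels.

**Lemma 15.** Given a list of these gears, it is NP-hard to decide whether their composition has nonempty domain.

*Proof.* Take a Subset Sum instance with positive numbers $a_1,\dots,a_n$ and target $a_0\ge0$. Choose the least $\mu$ with $5^\mu>\sum_{i=0}^n a_i$.

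The maps $A_c$ preserve parity. Let $w$ be any integer with $|w|\le(9^\mu-1)/2$. By balanced ternary expansion, a suitable block of $2\mu$ maps $A_c$ followed by $B$ computes
$$y\mapsto\frac{3^{2\mu+1}y+(6w+1)\bar y}{2}.$$
The parameter $w$ can have any residue modulo $5^\mu$.

First apply $C_0^{-1}$ a total of $\mu$ times. Then apply $n$ blocks with parameters $w_1,\dots,w_n$, and let $b_i$ be the parity on entering block $i$. Modulo $5^\mu$, the result is
$$\sum_{i=1}^n\left(\frac{3^{2\mu+1}}2\right)^{n-i}\frac{6w_i+1}{2}\,b_i.$$
Since 2 and 3 are invertible modulo $5^\mu$, we can choose $w_i$ so that the coefficient of $b_i$ is $a_i$. Finish with $\mu$ maps $C_e$, using the base-5 digits of $a_0$. The composition is defined exactly when $\sum a_ib_i=a_0$.

Every vector $(b_1,\dots,b_n)$ occurs, because adding $2^{i-1}$ to the input preserves $b_1,\dots,b_{i-1}$ and flips $b_i$. This is Terras's observation about Collatz parity vectors [14]. ∎

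### 7.3 Proof of Theorem 3

Lemma 13 gives the upper bound. For hardness, let $\Psi$ be the composition of given gears $\gamma_1,\dots,\gamma_n$, applied in this order. We construct two solutions that are connected exactly when $\Psi$ has empty domain.

**The instance.** Fix a positive integer $\kappa$ such that $\hat\gamma(y)\le\operatorname{slope}(\gamma)\,y+\kappa$ for all our gears and all $y$. Form the cyclic list
$$\gamma_1,\dots,\gamma_n,\gamma_n^{-1},\dots,\gamma_1^{-1},$$
and insert $\kappa$ identity gears after each entry. Denote the resulting gears by $\eta_0,\eta_1,\dots$. Their slopes have product 1. Take a ring of variables $y_0,y_1,\dots$ and put the wheel of $\eta_i$ on $(y_i,y_{i+1})$.

Let $p$ be the product of the periods of $\gamma_1,\dots,\gamma_n$. The domain of $\Psi$ is invariant under translation by $p$. Choose the least $b$ with $2^{b-1}\ge p$, and attach a path $w_0=y_0,w_1,\dots,w_b$ of halving wheels. Every constraint receives fresh private variables.

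Let $X$ be the set of integer assignments lying on all the chains. On the attached path, this requires $w_{j+1}\in\{\lfloor w_j/2\rfloor,\lceil w_j/2\rceil\}$.

Let $F$ be the composition of the maps $\hat\eta_i$ around the ring. Then
$$F(y)\ge y,\quad\text{with equality if and only if } y\in\operatorname{dom}\Psi.\tag{4}$$
To see this, use induction on $n$. The first map rounds $y$ up to some $y'\in\operatorname{dom}\gamma_1$ and returns $\gamma_1(y')$. The middle maps return at least $\gamma_1(y')$, with equality exactly when $y'\in\operatorname{dom}\Psi$. The last map then returns at least $y'$, with equality in exactly the same case.

**The two solutions.** For every integer $y$, we can compute a point of $X$ with $y_0=y$. The values attainable from $y$ after each successive staircase form an interval. After one circuit, the upper end is $F(y)\ge y$. A gear followed by its $\kappa$ identities takes a lower end $a$ to at most $\operatorname{slope}\cdot a$, so the final lower end is at most $y$. Thus $y$ is attainable, and we recover the intermediate values by working backwards. All numbers have polynomially many bits.

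Choose $z^0\in X$ with all $w_j=0$, and $z^1\in X$ with $w_j=2^{b-j}$. Since $X$ is closed under coordinatewise maximum, we may assume $z^1\ge z^0$. Let $s,t$ be their reductions modulo 3.

**Suppose $\Psi$ has nonempty domain.** Take $y_0^*\in\operatorname{dom}\Psi$ and put $y_{i+1}^*=\hat\eta_i(y_i^*)$. By (4), this is consistent around the ring.

In $X$, the inequality $y_i\le y_i^*$ implies $y_{i+1}\le y_{i+1}^*$. So these inequalities either all hold or all fail, and a unit step cannot change which is the case. Thus $y_0$ can never pass between $y_0^*$ and $y_0^*+1$.

Such barriers recur with period $p$, so every point reachable from $z^0$ has $|y_0|\le p$. Then $|w_{b-1}|\le1$, which rules out $(w_{b-1},w_b)\equiv(2,1)\pmod3$. Hence $t$ is not reachable.

**Suppose $\Psi$ has empty domain.** We show that every $z\in X$ with $z^0\le z\le z^1$ and $z\ne z^1$ has a unit step towards $z^1$. It follows that $t$ is reachable.

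Suppose $z$ has no such step. Each variable $v$ with $z_v<z_v^1$ then belongs to a constraint whose next step raises a different variable $v'$. That step precedes $z^1$ on the chain, so $z_{v'}<z^1_{v'}$.

Following $v\mapsto v'$ produces a closed walk in the incidence graph of variables and constraints. It does not backtrack, because $v'$ is next in the constraint by which we arrive, but not in the one by which we leave. The ring is the only cycle of the incidence graph. According to the direction in which the walk goes round it, one of two cases holds at $z$.

- Every ring constraint next raises $y_i$. Then $y_{i+1}=\hat\eta_i(y_i)$ for all $i$. So $F(y_0)=y_0$, contradicting (4).
- Every ring constraint next raises $y_{i+1}$. Then $y_{i+1}\le\hat\eta_i(y_i)-1$ for all $i$. Each gear with its $\kappa$ identities takes a value $a$ to less than $\operatorname{slope}\cdot a$. Going around the ring gives $y_0<y_0$.

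Both cases are impossible. By Lemma 15, $\mathrm{stConn}(\Gamma)$ is coNP-hard. ∎

## 8. Remaining questions

In Theorem 1 the size of the domain depends on the simulated problem. We do not know whether three elements suffice for full universality. Theorem 4 uses several relations, and we have not proved its analogue for a single undirected graph.
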